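# Perimeter Bethe Ansatz for General Integrable Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the perimeter Bethe ansatz to the eight-vertex model on an arbitrary Baxter lattice whose reflecting boundary carries the general elliptic K-matrix. This includes the six-vertex model with non-diagonal boundary. The partition function is obtained together with its normalisation, both from creation operators and as a sum over permutations and reflections. We show that any product of entries of the double-row monodromy, one at each Bethe root, has rank at most one, and that this persists for $\mathfrak{gl}(n)$. Conversely, for generic couplings and arbitrary inhomogeneities, an open chain contains an invariant of the reflection algebra if and only if its inhomogeneities are those of a Baxter lattice.

## 1 Introduction

Baxter observed in 1987 that the six-vertex model on a lattice of $N$ arbitrarily crossing lines is solved by a single Bethe wave function on $2N$ sites, with explicitly known Bethe roots [1]. Frassek, Kanning, Ko and Staudacher later traced the rational case of this perimeter Bethe ansatz to Yangian invariance [2].

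Frassek [3] added a reflecting boundary. For the rational R-matrix and a diagonal K-matrix he showed that every lattice is an invariant of Sklyanin's reflection algebra [4], and that it is proportional to a Bethe vector of the open XXX chain. He left open the extension to trigonometric weights, to higher rank and to non-diagonal boundaries. He also asked for an algebraic proof that the eigenvectors of the diagonal monodromy entries which occur there are annihilated by the off-diagonal entries.

Several tools for non-diagonal boundaries are available. The general K-matrices were found in [5, 6]. Baxter's intertwining vectors [7] were adapted to open chains in [8, 9], see also [10]. Explicit partition functions are known for particular geometries: domain walls with a reflecting end [11–13], and half-space or triangular lattices of the six-vertex model [14, 15]. To our knowledge, arbitrary lattices with a non-diagonal or elliptic boundary have not been solved.

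Here we solve them for the eight-vertex model with the general K-matrix (Theorems 3 and 4). The mechanism is a rank-one property of the monodromy (Theorem 2), which also answers the algebraic question of [3] and extends to $\mathfrak{gl}(n)$. We further prove a converse (Theorem 1): invariants occur only at the inhomogeneities of Baxter lattices. This is a boundary counterpart of a theorem of Grigorev and Mukhin [16] on closed XXZ chains. We borrow from that setting the use of an extremal inhomogeneity and of exact sequences. Controlling a Bethe wave function through its exchange relations, as we do below, is familiar from the theory of weight functions [17, 18].

Section 2 defines the model. Section 3 relates lattices to invariants in both directions. Sections 4 and 5 contain the algebraic and the coordinate Bethe ansatz. The theta function identities are proved in two appendices.

## 2 Baxter lattice with general boundary

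### 2.1 Boltzmann weights

Let $\vartheta_b(u)=\vartheta_b(u|\tau)$, $b=1,\dots,4$, be Jacobi's theta functions, with period lattice $\Gamma=\pi\mathbb Z+\pi\tau\mathbb Z$. We fix $\eta$ with $2\eta\notin\Gamma$ and write
$$[u]=\vartheta_1(u),\qquad \bar u=-u-\eta .$$
Congruences are taken modulo $\Gamma$. On $V=\mathbb C^2$ we use the pairing $\langle\xi,\xi'\rangle=\xi_1\xi'_2-\xi_2\xi'_1$. With the permutation $P$ and the singlet $\chi=|21\rangle-|12\rangle$, we have $(P-1)\,\xi\otimes\xi'=\langle\xi,\xi'\rangle\chi$.

Put $e_{1,2}=\frac12(|12\rangle\mp|21\rangle)$ and $e_{3,4}=\frac12(|11\rangle\pm|22\rangle)$. Baxter's eight-vertex R-matrix, normalised as in [10], is $R=P\check R$ with
$$\check R(u)\,e_b=[u+\eta]\,\frac{\vartheta_b(\frac{\eta-u}2)}{\vartheta_b(\frac{\eta+u}2)}\,e_b .\tag{2.1}$$
It is entire, commutes with $P$, and obeys the Yang–Baxter equation
$$R_{12}(x-y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x-y).$$
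We use the standard properties
$$\begin{gathered}R(0)=[\eta]P,\qquad R(-\eta)=[\eta](P-1),\qquad R(u)R(-u)=[\eta+u][\eta-u],\\ R_{02}(u-\eta)\chi_{12}=-R_{01}(-u)\chi_{12}.\end{gathered}\tag{2.2}$$
The last two, unitarity and crossing, imply
$$R_{01}(u)R_{02}(u-\eta)\chi_{12}=R_{02}(u)R_{01}(u-\eta)\chi_{12}=[u+\eta][u-\eta]\,\chi_{12}.\tag{2.3}$$
By (2.1), $\check R(u)$ is invertible unless $u\equiv\pm\eta$, and $\ker\check R(\eta)=\mathbb C\chi$. Shifting $u$ by a period conjugates $R(u)$ by a Pauli matrix in one factor, up to a non-vanishing scalar.

The general solution [6] of the reflection equation
$$R(x-y)K_1(x)R(x+y)K_2(y)=K_2(y)R(x+y)K_1(x)R(x-y)$$
can be written with four constants $\kappa_b$ as
$$K(u)=\sum_{b=1}^4\kappa_b\frac{[2u]}{\vartheta_b(u)}\,\varsigma_b,\qquad(\varsigma_1,\dots,\varsigma_4)=(1,\sigma^z,i\sigma^y,-\sigma^x).\tag{2.4}$$
Note that $K(-u)$ is the adjugate of $K(u)$, so that $\det K$ is even. We assume $\det K\not\equiv0$.

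These properties also hold in the two degenerate cases.

- In the trigonometric six-vertex model, $[u]=\sin u$, $\Gamma=\pi\mathbb Z$ and $K=\kappa_1\cos u+\kappa_2\sin u\,\sigma^z+\sin2u\,(\kappa_3\sigma^++\kappa_4\sigma^-)$, see [5].
- In the rational model, $[u]=u$, $\Gamma=0$, $R=u+\eta P$ and $K=q+uJ$ with $J$ traceless.

Theorems 1 and 2 cover all three cases.

### 2.2 Intertwining vectors

The even function $\Phi(x)=(\vartheta_3(x|2\tau),\vartheta_2(x|2\tau))^t$ satisfies the addition formulas
$$\Phi(u+v)\otimes\Phi(u-v)=\sum_b\vartheta_b(u)\vartheta_b(v)\,e_b,\qquad\langle\Phi(u+v),\Phi(u-v)\rangle=[u][v].\tag{2.5}$$
Given parameters $\alpha_1,\alpha_2,\alpha_3$, set
$$\lambda=\alpha_2+\alpha_3,\qquad\phi_\pm(v|\mu)=\Phi(\alpha_1-v\pm\mu).$$
Let $H(v)=V^{\otimes L}$ denote a chain with inhomogeneities $v=(v_1,\dots,v_L)$. For generic parameters it has the basis
$$|\epsilon\rangle_v=\bigotimes_{p=1}^L\phi_{\epsilon_p}(v_p|\lambda_p),\qquad\lambda_p=\lambda+\eta(\epsilon_{p+1}+\dots+\epsilon_L),\qquad\epsilon_p=\pm1 .$$
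The next lemma is the vertex–face correspondence of [7, 8]. Appendix A proves it in our conventions.

**Lemma 1.** *For a generic matrix (2.4) there are $\alpha_1,\alpha_2,\alpha_3$ such that, after rescaling $K$ by a scalar function,*
$$K(u)\phi_\pm(-u|\lambda)=k_\pm(u)\phi_\pm(u|\lambda),\qquad k_\pm(u)=[\alpha_1+u][\alpha_2\pm u][\alpha_3\pm u].\tag{2.6}$$
*On sites $p,p+1$ with inhomogeneities $x,x'$, and with $w=x'-x$ and $\mu=\lambda_{p+1}$,*
$$\begin{aligned}\check R(w)|\epsilon,\epsilon\rangle_{x,x'}&=[w+\eta]\,|\epsilon,\epsilon\rangle_{x',x},\\ \check R(w)|\epsilon,-\epsilon\rangle_{x,x'}&=\frac{[\eta][\mu+\epsilon w]}{[\mu]}|\epsilon,-\epsilon\rangle_{x',x}+\frac{[w][\mu-\epsilon\eta]}{[\mu]}|-\epsilon,\epsilon\rangle_{x',x},\end{aligned}\tag{2.7}$$
$$|-+\rangle_{\zeta,\zeta+\eta}-|+-\rangle_{\zeta,\zeta+\eta}=[\alpha_1+\bar\zeta][\mu]\,\chi.\tag{2.8}$$

For the six-vertex model put $\alpha_1=\gamma+\pi\tau/2$ and let $\tau\to i\infty$. This amounts to the substitutions
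$$\Phi(\alpha_1+y)\to(1,e^{-i(\gamma+y)})^t,\qquad[\alpha_1+y]\to2ie^{-i(\gamma+y)},\qquad[u]\to\sin u\ \text{ otherwise}.\tag{2.9}$$
They preserve (2.7), (2.8) and the pairing in (2.5). Solving (2.6) for $K$ then gives
$$K(u)=2ie^{-i\gamma}\Big(\sin\alpha_2\sin\alpha_3\cos u-i\cos\alpha_2\cos\alpha_3\sin u\,\sigma^z+\tfrac i2\sin2u\,(e^{i\gamma}\sigma^+-e^{-i\gamma}\sigma^-)\Big).$$
Up to scale, this is an arbitrary trigonometric K-matrix with $\kappa_3\kappa_4\neq0$.

### 2.3 The partition function

As in [3], we place $N$ lines in a half-disk, and some of them are reflected once at the diameter. They meet the arc in points $1,\dots,L=2N$. Line $k$ joins a start point $i_k$ to an end point $j_k<i_k$. The set of these pairs is $G$, and the set of reflected lines is $B$.

We sweep the half-disk by growing half-circles, centred on the diameter and passing through the corner next to the point $1$. The lines are straight once unfolded across the diameter. Each is therefore touched once, and from then on meets the half-circle in two sites. We call the left site type $j$ and the right site type $i$. Summing over the states inside the half-circle gives a vector, which changes by three moves.

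1. *New line.* The singlet $\chi$ is inserted on two new adjacent sites with inhomogeneities $\zeta_k,\zeta_k+\eta$.
2. *Crossing.* Adjacent sites of different lines, with inhomogeneities $x,x'$, are exchanged by $\check R(w)/\nu$, where $w=x'-x$. We take $\nu=[w+\eta]$ for equal types, $\nu=[w]$ for types $(i,j)$, and $\nu=[w+\eta][w-\eta]/[w]$ for types $(j,i)$. Repeating a crossing then undoes it.
3. *Reflection.* The last site, of type $i$, is acted on by $K(-v_L)/k_+(-v_L)$, and $v_L$ changes sign.

We call any such sequence of moves, with each line reflected at most once, a lattice. Every pair $(G,B)$ occurs. The result is a vector $\Psi\in H(v)$, where
$$v_{j_k}=\zeta_k,\qquad v_{i_k}=\begin{cases}\zeta_k+\eta,&k\notin B,\\ \bar\zeta_k,&k\in B.\end{cases}\tag{2.10}$$
The partition function with external states $\beta_p\in\{1,2\}$ is $Z=\langle\beta_1\cdots\beta_L|\Psi\rangle$.

The scalars $\nu$ and $k_+$ only fix the normalisation, and $k_+$ may be omitted where Lemma 1 does not apply. For rational $R$ and diagonal $K$, acting with $i\sigma^y$ at the end points gives the model of [3] with rapidities $\theta_k=v_{i_k}$, up to the normalisation of the vertices.

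The initial configuration is
$$v^0=(\zeta_1,\zeta_1+\eta,\dots,\zeta_N,\zeta_N+\eta),\qquad\Psi_0=\chi^{\otimes N}.$$

**Lemma 2.** *Every lattice has $\Psi=T\Psi_0$, where $T:H(v^0)\to H(v)$ is a product of crossings and reflections. For generic $\zeta_k$, the map $T$ is invertible.*

*Proof.* By (2.3),
$$\check R_{12}(u)\check R_{01}(u-\eta)\,\xi\otimes\chi=[u+\eta][u-\eta]\,\chi\otimes\xi .$$
For either type of the moving site, the two factors $\nu$ multiply to $[u+\eta][u-\eta]$. A site therefore passes through a newly inserted line with weight one, in either direction.

Hence every line may be inserted at the far left and moved to its place by crossings. Such an insertion commutes with all earlier moves, so all lines may be inserted first. The same identity reorders them. For generic $\zeta_k$, each crossing and each reflection is invertible. ∎

## 3 Invariants of the reflection algebra

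### 3.1 Lattices are invariants

The double-row monodromy, with auxiliary space $0$, is
$$\mathcal U(z)=\mathcal M(z)K_0(z)\hat{\mathcal M}(z),\qquad\begin{aligned}\mathcal M(z)&=R_{01}(z-v_1)\cdots R_{0L}(z-v_L),\\ \hat{\mathcal M}(z)&=R_{0L}(z+v_L)\cdots R_{01}(z+v_1).\end{aligned}$$
An *invariant* is a non-zero $\Psi\in H(v)$ such that, for some scalar function $\Lambda$,
$$\mathcal U(z)\Psi=\Lambda(z)K_0(z)\Psi.\tag{3.1}$$

Let $s_p$ exchange $v_p$ and $v_{p+1}$, and let $s_L$ change the sign of $v_L$. The Yang–Baxter and reflection equations say that
$$\check R_{p,p+1}(v_{p+1}-v_p):H(v)\to H(s_pv),\qquad K_L(-v_L):H(v)\to H(s_Lv)\tag{3.2}$$
intertwine the monodromies. Let $\iota$ insert $\chi$ on adjacent sites with inhomogeneities $\zeta,\zeta+\eta$, and let $\mathcal U'$ be the monodromy without these sites. Then (2.3) gives
$$\mathcal U(z)\,\iota=f(z,\zeta)\,\iota\,\mathcal U'(z),\qquad f(z,\zeta)=[z-\zeta+\eta][z-\zeta-\eta][z+\zeta][z+\zeta+2\eta].\tag{3.3}$$
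Note that $f(\bar z,\zeta)=f(z,\zeta)$. As in [3], it follows that every lattice satisfies (3.1) with $\Lambda(z)=\prod_kf(z,\zeta_k)$.

### 3.2 The converse

Now let $L$ and $v\in\mathbb C^L$ be arbitrary. Let $d(v)$ be the sum over $\Lambda$ of the dimensions of the solution spaces of (3.1). Let $\ell(v)$ be the number of pairs $(G,B)$ for which (2.10) holds modulo $\Gamma$ with some $\zeta_k$. In particular $\ell(v)=0$ for odd $L$. Both numbers are $\Gamma$-periodic in each $v_p$.

**Theorem 1.** *Assume that $\eta$ has infinite order modulo $\Gamma$, and that no two zeros of $\det K$ differ modulo $\Gamma$ by a non-zero multiple of $\eta$. Then for every $v$,*
$$\min\{1,\ell(v)\}\le d(v)\le\ell(v).$$
*Thus an invariant exists if and only if $v$ comes from a Baxter lattice. For generic $\zeta_k$, the lattice is the only invariant up to scale.*

Write $X=\{\pm v_1,\dots,\pm v_L\}\subset\mathbb C/\Gamma$. We first treat an extremal first site.

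**Lemma 3.** *If $v_1+t\eta\notin X$ for all integers $t\ge1$ and $\det K(v_1+\eta)\ne0$, then $d(v)=0$.*

*Proof.* The eigenvalue of any invariant is entire. Indeed, $\mathcal U$ is linear in $K$, so it vanishes to at least the same order wherever the matrix $K$ does.

Suppose that $\Psi$ is an invariant. Computing $\mathcal U(z)\mathcal U(-z)$ by unitarity gives
$$\Lambda(z)\Lambda(-z)=\prod_{p}\prod_\pm[z\pm v_p+\eta][z\pm v_p-\eta].$$
For $z_*=-v_1-2\eta$ we have $z_*\pm\eta\notin X$, because $X=-X$. Hence $\Lambda(z_*)\neq0$.

Put $x=v_1+\eta$ and write $\Psi=(1\otimes\psi)\chi_{1*}$, with a non-zero linear map $\psi:V_*\to H(v_2,\dots,v_L)$. Let $\mathcal U'$ and $\mathcal U_x$ be the monodromies of the chains $(v_2,\dots,v_L)$ and $(x)$. By definition, and by (3.3) for the chain $(v_1,x)$,
$$\begin{aligned}\mathcal U(z)\Psi&=R_{01}(z-v_1)\,\mathcal U'(z)\psi\,R_{01}(z+v_1)\chi_{1*},\\ f(z,v_1)K_0(z)\Psi&=R_{01}(z-v_1)\,\psi\,\mathcal U_x(z)\,R_{01}(z+v_1)\chi_{1*}.\end{aligned}$$
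By crossing, $R_{01}(z+v_1)\chi_{1*}=-R_{0*}(-z-x)\chi_{1*}$. These R-matrices are invertible for generic $z$, and $\chi$ is non-degenerate. So (3.1) is equivalent to
$$\mathcal U'(z)\,\psi=\frac{\Lambda(z)}{f(z,v_1)}\,\psi\,\mathcal U_x(z).$$

By (3.2), the non-zero map $\psi K(x)$ satisfies the same equation with $\mathcal U_{-x}$ in place of $\mathcal U_x$. Since $-x-\eta=z_*$, it defines an invariant of the chain $(z_*,v_2,\dots,v_L)$ with eigenvalue
$$\Lambda(z)f(z,z_*)/f(z,v_1).$$
Now $f(z_*,v_1)=0$. On the other hand
$$f(z_*,z_*)=-[\eta]^2[2v_1+2\eta][2v_1+4\eta]\ne0,$$
because $-v_1\in X$ while $v_1+2\eta,\,v_1+4\eta\notin X$. The new eigenvalue thus has a pole at $z_*$, a contradiction. ∎

*Proof of Theorem 1.* Suppose that $\ell(v)\ge1$. After shifting by periods, (2.10) holds exactly. Approximate the $\zeta_k$ by generic values and scale the lattice vectors to unit length. Any limit point satisfies (3.1), so $d(v)\ge1$.

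For the upper bound we use induction on $L$, the case $L=0$ being trivial. We claim that there are $a\in X$ and a site $p$ such that

(i) $a-t\eta\notin X$ for all $t\ge1$;

(ii) $\det K(a-\eta)\neq0$;

(iii) either $v_p\equiv-a$, or $v_p\equiv a$ and $\det K(a)\ne0$.

Take a coset of $\eta\mathbb Z$ in $\mathbb C/\Gamma$ that meets $X$, and let $a_-$ and $a_+$ be its first and last elements in $X$. Both $a_-$ and $-a_+$ satisfy (i). The coset contains at most one zero of $\det K$.

- If neither $a_--\eta$ nor $a_-$ is a zero, take $a=a_-$.
- If neither $a_+$ nor $a_++\eta$ is a zero, take $a=-a_+$.
- Otherwise $a_-=a_+$ is the zero. Choose $p$ with $v_p\equiv\pm a_-$ and take $a=-v_p$.

This proves the claim.

We now transport site $p$ with the maps (3.2). If $v_p\not\equiv-a$, we first move it to the right end and reflect it; the reflection is invertible by (iii). In either case it now carries $-a$, and we move it to the first position. By (i), (ii) and Lemma 3, the resulting chain has no invariant. Hence $d(v)$ is at most the sum, over all steps, of the dimensions of the invariants in the kernel of that step.

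Passing a site $r$, the argument of $\check R$ is $w\equiv v_r-a$ on the way right and $w\equiv-a-v_r$ on the way left. By (i), $w\not\equiv-\eta$. A kernel therefore requires $w\equiv\eta$, and we may shift $v_r$ so that $w=\eta$. The kernel is then the image of $\iota$. By (3.3) the step contributes at most $d(v\setminus\{p,r\})$, where the other sites keep their order.

There are three ways for this to happen:

- on the way right, with $r>p$ and $v_r\equiv v_p+\eta$;
- on the way left after the reflection, with $v_p+v_r\equiv-\eta$;
- on the way left without a reflection, with $r<p$ and $v_p\equiv v_r+\eta$.

In each case $p$ and $r$ form a line allowed by (2.10). Different steps give different lines, distinguished by $r$ or by the presence of a reflection. By induction,
$$d(v)\le\sum d(v\setminus\{p,r\})\le\sum\ell(v\setminus\{p,r\})\le\ell(v).$$
Finally, $\ell(v)=1$ for a lattice with generic $\zeta_k$. ∎

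The assumption on $K$ cannot simply be dropped. In the six-vertex model take $K(u)=\cos\frac\eta2\,\sigma^z+\cos u\,(\sigma^+-\sigma^-)$, whose determinant vanishes at $\pm\eta/2$. Direct multiplication shows that the one-site chain with $v_1=-\eta/2$ has the invariant $|1\rangle-|2\rangle$, with $\Lambda=\sin(z+\frac{3\eta}2)\sin(z-\frac\eta2)$.

## 4 Algebraic Bethe ansatz

From now on $v$ is given by (2.10) with generic $\zeta_k$. The assumptions of Theorem 1 are no longer needed.

### 4.1 The monodromy at the Bethe roots

The special values $R(0)$ and $R(-\eta)$ were used in [3] to evaluate one particular Bethe vector. They in fact constrain the whole monodromy.

**Theorem 2.** *Let $K$ be arbitrary. For each $k$ choose $z_k\in\{\zeta_k,\bar\zeta_k\}$ and a linear combination $\mathcal O_k$ of the entries of $\mathcal U(z_k)$. Then the product of $\mathcal O_1,\dots,\mathcal O_N$, in any order, maps all of $H(v)$ into $\mathbb C\Psi$.*

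*Proof.* By Lemma 2 and (3.2) we may assume $v=v^0$. Let $H_k$ be the subspace with $\chi$ on the sites $p,p+1$ of line $k$. By (3.3), all entries of $\mathcal U(z)$ preserve $H_k$.

The product $\mathcal M(\zeta_k)$ contains the factor
$$R_{0p}(0)R_{0,p+1}(-\eta)=[\eta]^2(P_{p,p+1}-1)P_{0p},$$
and $\hat{\mathcal M}(\bar\zeta_k)$ contains
$$R_{0,p+1}(0)R_{0p}(-\eta)=[\eta]^2(P_{p,p+1}-1)P_{0,p+1}.\tag{4.1}$$
Both have image in $V_0\otimes H_k$. The factors of $\mathcal U$ to their left preserve this space, by (2.3). So $\mathcal O_k$ maps into $H_k$, and the product maps into $\bigcap_kH_k=\mathbb C\Psi_0$. ∎

**Corollary.** *A common eigenvector of $\mathcal O_1,\dots,\mathcal O_N$ with non-zero eigenvalues is a multiple of $\Psi$.*

Such a vector lies in the image of the product. Since $\Lambda(z_k)\ne0$, the corollary applies when $K_{11}\not\equiv0$ to any eigenvector of the single entry $\mathcal U_{11}(z)$ with eigenvalue $\Lambda(z)K_{11}(z)$. That vector therefore satisfies all of (3.1). For diagonal $K$ it is annihilated by $\mathcal U_{12}$ and $\mathcal U_{21}$, which is the algebraic proof asked for in [3].

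### 4.2 The normalised Bethe vector

To determine the factor of proportionality, let $K$ be as in Lemma 1. Define
$$A(y,y')=\frac{[y-y'+\eta][y+y'+2\eta]}{[y-y'][y+y'+\eta]},\qquad E_m(y)=\prod_{p=1}^L[y+v_p]\prod_{p<m}[y-v_p+\eta]\prod_{p>m}[y-v_p],$$
$$\mathcal N=\prod_{j_k<j_l}A(\zeta_k,\zeta_l)\prod_{k=1}^Nk_+(\bar\zeta_k)\,E_{j_k}(\zeta_k).\tag{4.2}$$
We have the identity
$$A(\zeta,y)\,[y+\zeta][y+\zeta+\eta][y-\zeta+\eta][y-\zeta]=f(y,\zeta).\tag{4.3}$$
Let a prime denote removal of line $1$. In the initial configuration, (4.3) gives
$$\begin{gathered}\mathcal N=k_+(\bar\zeta_1)E_1(\zeta_1)\prod_{l>1}f(\zeta_l,\zeta_1)\;\mathcal N',\\ E_1(\zeta_1)=-[\eta][2\zeta_1][2\zeta_1+\eta]\prod_{p>2}[\zeta_1+v_p][\zeta_1-v_p].\end{gathered}\tag{4.4}$$

We call a family of vectors $Y(v)\in H(v)$ *covariant* if, with $w=v_{p+1}-v_p$,
$$\check R_{p,p+1}(w)Y(v)=[w+\eta]\,Y(s_pv),\qquad K_L(-v_L)Y(v)=k_+(-v_L)\,Y(s_Lv).$$

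**Lemma 4.** *If $Y$ is covariant and $Y=c\,\mathcal N\Psi_0$ in the initial configuration, then $Y=c\,\mathcal N\Psi$ for every lattice.*

*Proof.* By Lemma 2 it suffices to show that a reflection preserves $\mathcal N$ and that a crossing multiplies it by $\nu/[w+\eta]$.

A reflection meets only the even factors $[\zeta_k+v_L][\zeta_k-v_L]$. A crossing of types $(i,i)$ changes nothing. For types $(j,j)$ the affected factor is
$$A(\zeta_k,\zeta_l)[\zeta_k-\zeta_l][\zeta_l-\zeta_k+\eta],$$
which is symmetric in $k$ and $l$. For types $(i,j)$, the factor $[w+\eta]$ of $E_{j_k}(\zeta_k)$ is replaced by $[w]$. The crossing of types $(j,i)$ is the inverse of this one. ∎

In the spirit of [8], we take the reference state $\Omega=|+\cdots+\rangle_v$ and the creation operators
$$\mathcal B(z|\mu)=\big\langle\,\mathcal U(z)\phi_-(-z|\mu),\ \phi_-(z|\mu)\big\rangle ,$$
where the vectors and the pairing belong to the auxiliary space.

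**Theorem 3.** *For every lattice,*
$$\Psi=\frac1{C\mathcal N}\,\mathcal B(\bar\zeta_N|\lambda+2\eta)\cdots\mathcal B(\bar\zeta_2|\lambda+(2N-2)\eta)\,\mathcal B(\bar\zeta_1|\lambda+2N\eta)\,\Omega,\tag{4.5}$$
$$C=(-[\eta])^N\prod_{t=1}^{2N}[\lambda+t\eta]\prod_{k=1}^N\frac{[2\zeta_k+2\eta][\alpha_1+\zeta_k][\alpha_1+\bar\zeta_k]}{[2\zeta_k+\eta]}.$$

*Proof.* The state $\Omega$ is covariant by Lemma 1, so the Bethe vector is covariant by (3.2). By Lemma 4 we may take $v=v^0$.

Put $\zeta=\zeta_1$ and $\mu=\lambda+2N\eta$. Equations (4.1) and (2.3) give
$$\mathcal U(\bar\zeta)\,(\xi_0\otimes\xi_1\otimes\xi_2\otimes\Omega')=-[\eta]^2[2\zeta][2\zeta+2\eta]\,\langle\xi_0,\xi_1\rangle\;\chi_{12}\;\mathcal U'(\bar\zeta)(\xi_2\otimes\Omega'),\tag{4.6}$$
where on the right $\xi_2$ lies in the auxiliary space. In our case
$$\xi_0=\Phi(\alpha_1+\bar\zeta-\mu),\qquad\xi_1=\Phi(\alpha_1+\bar\zeta+\mu),\qquad\xi_2=\phi_+(-\bar\zeta|\mu-2\eta),$$
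so that $\langle\xi_0,\xi_1\rangle=-[\alpha_1+\bar\zeta][\mu]$.

The operator $\mathcal U'(z)$ is the product of the maps (3.2) that carry an extra site with inhomogeneity $-z$ from the far left to the boundary and back. Moreover $\xi_2\otimes\Omega'$ is the reference state of this longer chain. Lemma 1 therefore yields
$$\mathcal U'(\bar\zeta)(\xi_2\otimes\Omega')=k_+(\bar\zeta)\prod_{p>2}[\zeta+v_p][\zeta-v_p]\;\phi_+(\bar\zeta|\mu-2\eta)\otimes\Omega'.$$
Pairing with $\phi_-(\bar\zeta|\mu)$ produces $[\alpha_1+\zeta][\mu-\eta]$. Altogether,
$$\mathcal B(\bar\zeta|\mu)\Omega=-[\eta][\mu][\mu-\eta]\frac{[2\zeta+2\eta][\alpha_1+\zeta][\alpha_1+\bar\zeta]}{[2\zeta+\eta]}\;k_+(\bar\zeta)E_1(\zeta)\;\chi\otimes\Omega'.$$
By (3.3), each remaining operator passes through $\chi$ with a factor $f(\zeta_l,\zeta)$. The claim follows from (4.4) by induction on $N$. ∎

In particular, $\Psi$ depends on the lattice only through $G$, $B$ and the $\zeta_k$.

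### 4.3 Higher rank

Let $\eta=1$ and $R(u)=u+P$ on $\mathbb C^n\otimes\mathbb C^n$. Let $K(u)=q+uJ$ with $J^2$ scalar and $\det K\not\equiv0$, and choose the basis so that $|1\rangle$ is an eigenvector of $J$. Sites of type $i$ carry $\mathbb C^n$ and sites of type $j$ carry its dual. Put $\chi=\sum_c|c^*\rangle\otimes|c\rangle$, and let $Q$ be the partial transpose of $P$.

At a site of type $j$ we use $z-v_p+n-1-Q$ in $\mathcal M$ and $z+v_p+1-Q$ in $\hat{\mathcal M}$. The crossing of types $(i,j)$ has weight $P(w+1-Q)/w$, and the crossing of types $(j,i)$ is its inverse. The other moves are unchanged, with $k_+=K_{11}$. Let $\Omega$ have $|n^*\rangle$ at the end points and $|1\rangle$ at the start points.

**Proposition.** *In this model Theorem 2 holds with $z_k=\bar\zeta_k$, and $\mathcal U_{1n}(\bar\zeta_N)\cdots\mathcal U_{1n}(\bar\zeta_1)\Omega$ is a non-zero multiple of $\Psi$.*

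*Proof.* The Yang–Baxter equation, its partial transposes and the reflection equation give the intertwining property (3.2). We have $Q^2=nQ$ and $Q_{01}\chi_{12}=P_{02}\chi_{12}$, and likewise with $\mathbb C^n$ and its dual interchanged. These relations give Lemma 2, and they give (3.3) with
$$f(z,\zeta)=(z-\zeta-1)(z-\zeta+n-1)(z+\zeta)(z+\zeta+2).$$

The factor (4.1) becomes $-P_{0,p+1}Q_{0p}$, which sends $\xi_0\otimes\xi_1\otimes\xi_2$ to $-\xi_1(\xi_0)\,\xi_2\otimes\chi$. So the proof of Theorem 2 applies.

Crossings and reflections preserve $\Omega$ up to non-zero factors, so we may take $v=v^0$. With $z=\bar\zeta_1$, the analogue of (4.6) gives
$$\mathcal U_{1n}(z)\Omega=2z(n-2\zeta_1-2)\,(-K_{11}(z))\prod_{l>1}(z-\zeta_l)(z-\zeta_l+n-1)(z+\zeta_l+1)(z+\zeta_l+2)\;\chi\otimes\Omega'.$$
This factor is non-zero, and induction with (3.3) completes the proof. ∎

## 5 Invariants from the coordinate wave function

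We return to the eight-vertex model with $K$ as in Lemma 1. For magnon positions $\mathbf m=(m_1<\dots<m_N)$, let $|\mathbf m\rangle$ be the vector $|\epsilon\rangle_v$ with $\epsilon_p=-1$ exactly at these positions. Then $\lambda_{m_k}=\lambda+(2k-m_k)\eta$. With $g(y)=[\alpha_2+\bar y][\alpha_3+\bar y]$, define
$$\Upsilon_{\mathbf m}=\sum_{\mathbf y}(-1)^{|\mathbf y|}\prod_{k<l}A(y_k,y_l)\prod_{k=1}^Ng(y_k)\,\frac{[y_k-v_{m_k}+\lambda_{m_k}]}{[\lambda_{m_k}][\lambda_{m_k}-\eta]}\,E_{m_k}(y_k).\tag{5.1}$$
The sum runs over the $2^NN!$ sequences $\mathbf y$ obtained from $(\zeta_1,\dots,\zeta_N)$ by a permutation and by reflections $\zeta_k\to\bar\zeta_k$. The number of reflections is $|\mathbf y|$.

Deleting all brackets that contain $\lambda$ or $\alpha_3$, and setting $[u]=u$, $\eta=1$ and $\alpha_2=q$, leaves the wave function of [3].

**Theorem 4.** *For every lattice, $\Psi=\mathcal N^{-1}\sum_{\mathbf m}\Upsilon_{\mathbf m}|\mathbf m\rangle$. Equivalently,*
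$$Z=\frac1{\mathcal N}\sum_{\mathbf m}\Upsilon_{\mathbf m}\prod_{p=1}^{2N}\langle\beta_p|\phi_{\epsilon_p}(v_p|\lambda_p)\rangle.\tag{5.2}$$
*At most $2^{|B|}N!$ terms of (5.1) are non-zero.*

*Proof.* If $k\notin B$, then $\bar\zeta_k+v_{i_k}=0$, so every term containing $\bar\zeta_k$ vanishes. This proves the last statement.

Appendix B shows that $\Upsilon=\sum_{\mathbf m}\Upsilon_{\mathbf m}|\mathbf m\rangle$ is covariant. By Lemma 4 it remains to evaluate $\Upsilon$ at $v=v^0$.

Put $\zeta=\zeta_1$, so that $v_1=\zeta$ and $v_2=\zeta+\eta$. The root $\zeta$ is never reflected. Also $E_m(\zeta)=0$ for $m>2$, so this root sits on site $1$ or site $2$.

If both sites carry magnons, the sum over their two roots is proportional to $S(\zeta,\zeta+\eta)$, with $S$ as in (B.2) and $y=\zeta$. By the symmetry proved there, this equals $S(\zeta+\eta,\zeta)$, and both terms of the latter vanish.

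Only the terms with $m_1\le2<m_2$ and $y_1=\zeta$ remain, and for them $\lambda_2=\lambda$. By (4.3), each other root $y$ contributes a factor $f(y,\zeta)$ compared with the shorter chain. This factor is unchanged by reflecting $y$.

The root $\zeta$ contributes $g(\zeta)E_1(\zeta)/[\lambda]$ on site $1$. On site $2$ it contributes the negative of this, because $E_2(\zeta)=-E_1(\zeta)$. Using (2.8) and $[\alpha_1+\bar\zeta]g(\zeta)=k_+(\bar\zeta)$, we obtain
$$\Upsilon=k_+(\bar\zeta)E_1(\zeta)\prod_{l>1}f(\zeta_l,\zeta)\;\chi\otimes\Upsilon'.$$
This is the recursion (4.4), so $\Upsilon=\mathcal N\Psi_0$. ∎

If the external states are taken from the basis dual to $|\epsilon\rangle_v$, the sum (5.2) collapses. The partition function is then the single wave function $\Upsilon_{\mathbf m}/\mathcal N$ when $\sum_p\epsilon_p=0$, and zero otherwise.

Under the substitutions (2.9), Theorems 3 and 4 and their proofs hold for the six-vertex model with non-diagonal boundary. Once the factors $k_+$ are cleared, $Z$ is a polynomial in the $\kappa_b$. The non-generic K-matrices are therefore obtained as limits.

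## 6 Conclusions

Formulas (4.5) and (5.2) give the partition function of the eight-vertex and six-vertex models on every Baxter lattice with a general integrable boundary, with explicit normalisation. Under the assumptions of Theorem 1, these lattices account for all inhomogeneities at which the reflection algebra has an invariant.

Some questions remain. When several lattices share the same inhomogeneities, we bound the number of invariants but do not determine it. The corresponding problem for closed chains is left open in [16]. We have not classified the invariants when $\eta$ has finite order, or when zeros of $\det K$ differ by a multiple of $\eta$. For $\mathfrak{gl}(n)$ we have obtained the algebraic form of the solution only; a nested analogue of (5.1) is still to be found.

## Appendix A: Proof of Lemma 1

**Boundary.** By (2.4) and (2.5),
$$\langle K(u)\Phi(a+u),\Phi(a-u)\rangle=[2u]F(a),\qquad F(a)=\sum_b\kappa_b\vartheta_b(a).$$
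The $\vartheta_b$ form a basis of the theta functions of order four for the lattice $2\Gamma$ that have the multipliers of $[a/2]^4$. Hence $F(a)\propto\prod_{i=1}^4[\frac{a-a_i}2]$ with $\sum_ia_i=0$. For generic $K$ the $a_i$ are otherwise generic. It follows that
$$K(u)\Phi(a_i+u)=k_i(u)\Phi(a_i-u)$$
for some scalar functions $k_i$.

Put $c_{ij}=(a_i+a_j)/2$. Since $K(-u)$ is the adjugate of $K(u)$, we have $\langle K(u)\xi,\xi'\rangle=\langle\xi,K(-u)\xi'\rangle$. Taking $\xi=\Phi(a_i+u)$ and $\xi'=\Phi(a_j-u)$ gives
$$k_i(u)[c_{ij}-u]=k_j(-u)[c_{ij}+u],\qquad i\ne j.$$

Write $k_i(u)=h_i(u)\prod_{l\ne i}[u+c_{il}]$. Complementary pairs of indices have opposite $c_{ij}$, so the relation becomes $h_i(u)=h_j(-u)$ for all $i\neq j$. All $h_i$ thus coincide, and we absorb them into $K$. With $(\alpha_1,\alpha_2,\alpha_3)=(c_{12},c_{13},c_{14})$ we have $a_{1,2}=\alpha_1\pm\lambda$ and $k_{1,2}=k_\pm$. This is (2.6).

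**Bulk.** Put $r_\pm=(\eta\pm w)/2$. By (2.1), $\check R(w)$ sends $\sum_b\vartheta_b(u)\vartheta_b(r_+)e_b$ to $[w+\eta]\sum_b\vartheta_b(u)\vartheta_b(r_-)e_b$. By (2.5), this is the first line of (2.7).

Next, with $u=\alpha_1-(x+x'+\eta)/2$,
$$|\epsilon,-\epsilon\rangle_{x,x'}=\sum_b\vartheta_b(u)\vartheta_b(\epsilon\mu-r_-)e_b,\qquad|\epsilon,-\epsilon\rangle_{x',x}=\sum_b\vartheta_b(u)\vartheta_b(\epsilon\mu-r_+)e_b .$$
At $w=\eta$ the first formula gives (2.8).

For $\epsilon=+$, the second line of (2.7), with coefficients $c_1$ and $c_2$, reads
$$[2r_+]\vartheta_b(r_-)\vartheta_b(\mu-r_-)=c_1\vartheta_b(r_+)\vartheta_b(\mu-r_+)+c_2\vartheta_b(r_+)\vartheta_b(-\mu-r_+)$$
for all $b$. By (2.5) this is the tensor product of $\Phi(\mu)$ with the relation
$$[2r_+]\Phi(\mu-2r_-)=c_1\Phi(\mu-2r_+)+c_2\Phi(\mu+2r_+)$$
in $\mathbb C^2$. Cramer's rule gives $c_1=[\eta][\mu+w]/[\mu]$ and $c_2=[w][\mu-\eta]/[\mu]$. The case $\epsilon=-$ follows from $\mu\to-\mu$. ∎

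## Appendix B: Covariance of the wave function

Here $v$ and the roots are independent. We use that the theta functions of order two with given multipliers form a two-dimensional space, and that the sum of their two zeros is fixed modulo $\Gamma$.

**Crossing.** Consider sites $p,p+1$ with inhomogeneities $x,x'$, and put $w=x'-x$ and $\mu=\lambda_{p+1}$. All factors of (5.1) not displayed below are symmetric in $x,x'$. If neither site carries a magnon, covariance follows at once from (2.7).

If there is one magnon, with root $y$, the relevant factors are
$$W_{-+}(x,x')=\frac{[y-x+\mu+\eta][y-x']}{[\mu+\eta][\mu]},\qquad W_{+-}(x,x')=\frac{[y-x+\eta][y-x'+\mu]}{[\mu][\mu-\eta]}.$$
By (2.7) we need
$$[w+\eta]W_{\epsilon,-\epsilon}(x',x)=\frac{[\eta][\mu+\epsilon w]}{[\mu]}W_{\epsilon,-\epsilon}(x,x')+\frac{[w][\mu+\epsilon\eta]}{[\mu]}W_{-\epsilon,\epsilon}(x,x').\tag{B.1}$$
Each term has order two in $y$, with zeros adding up to $x+x'-\mu-\eta$. At $y=x'$ and at $y=x-\eta$, one term on the right vanishes and the other equals the left side. These two points do not have the required sum, so (B.1) holds.

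If there are two magnons, with roots $y,y'$, we add the term with the roots exchanged. The relevant factor is
$$S(x,x')=\frac{[y-y'+\eta]}{[y-y']}[y-x+\mu-\eta][y-x'][y'-x+\eta][y'-x'+\mu]+(y\leftrightarrow y'),\tag{B.2}$$
and we need it to be symmetric in $x,x'$. In each of $x$ and $x'$ it has order two, with zeros adding up to $y+y'+\mu$. Hence $S(x,x')-S(x',x)$ is a constant multiple of $[x-x'][x+x'-y-y'-\mu]$. The constant vanishes, because
$$S(y,y')=[y-y'+\eta][y'-y+\eta][\mu][\mu-\eta]=S(y',y).$$

**Reflection.** Put $x=v_L$. If $\epsilon_L=+$, then $\Upsilon_{\mathbf m}$ is even in $x$, and (2.6) gives the claim.

If $\epsilon_L=-$, we combine the terms with $y_N=y$ and $y_N=\bar y$. The factors $A(y_k,y)$, and the factors $[y+v_p][y-v_p+\eta]$ with $p<L$, are invariant under $y\to\bar y$. Apart from even factors, the dependence on $x$ is therefore
$$D(x)=g(y)[y+x][y-x+\lambda]-g(\bar y)[\bar y+x][\bar y-x+\lambda].$$
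This has order two, with zeros adding up to $\lambda=\alpha_2+\alpha_3$. Moreover $D(\alpha_2)=g(y)g(\bar y)-g(\bar y)g(y)=0$. So $D(x)\propto[\alpha_2-x][\alpha_3-x]$, and consequently
$$k_-(-x)D(x)=k_+(-x)D(-x).$$
By (2.6), this is the required relation. ∎
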